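\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Bs}{B^{\mathrm{sm}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title{On the variational Torelli problem for the Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H70; 14C34; 14H51; 13D02; 53C26}

\begin{abstract}
In this paper we prove that the Donagi--Markman cubic of the $SL_n$ Hitchin system at one point of the base determines the rank $n$, the curve $C$ and, up to scaling, the point itself. The point may be any point with smooth spectral curve. The result holds for all $n\geq 2$ if $C$ has Clifford index at least $3$, and for all non-hyperelliptic curves if $n\geq 6$. We deduce that any open piece of the Hitchin base, with its special K\"ahler metric, determines $C$ up to complex conjugation, and we find all the local isometries of this metric.
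\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to recover a Hitchin system from the differential of its period map at a single point.
Let $C$ be a smooth complex projective curve of genus $g\geq 2$ with canonical bundle $K$, and let $n\geq 2$. The base of the $SL_n$ Hitchin system (\cite{hit}) is the vector space
$$B=B(C,n)=\bigoplus_{j=2}^n H^0(C,K^j),$$
on which $\bC^*$ acts by $t\cdot b=(t^2b_2,\dots,t^nb_n)$. A point $b$ defines the spectral curve $S\subset T^*C$ with equation $y^n+b_2y^{n-2}+\dots+b_n=0$. We write $\Bs$ for the open set where $S$ is smooth. Over $\Bs$ the Hitchin fibres are torsors under the Prym varieties of the covers $S\to C$. Since they are Lagrangian, the differential of their period map at $b$ is a symmetric tensor $F_b\in\Sym^3B^\vee$, the Donagi--Markman cubic (\cite{dm}). The kernel of the codifferential is the space of quadrics apolar to $F_b$,
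$$J_b=\{Q\in\Sym^2B \ | \ F_b(Q\cdot\alpha)=0 \ \text{ for all }\alpha\in B\}.$$

The variational Torelli problem (\cite{cggh}, \cite{don}) asks whether a variety can be reconstructed from such data, which are given only up to a linear change of coordinates and involve neither a lattice nor a real structure. For the Hitchin system it is an infinitesimal version of the problem, raised by Donagi and Markman in \cite{dm}, of recovering a family of Calabi--Yau threefolds from its integrable system. Indeed, by \cite{ddp} the Hitchin systems of type $ADE$ are the integrable systems of certain families of non-compact Calabi--Yau threefolds, for which $F_b$ plays the role of the Yukawa cubic.

Several global Torelli theorems are known in this setting. Biswas and G\'omez showed in \cite{bg} that the moduli space of Higgs bundles determines $C$. In \cite{bgm} and \cite{fri} the curve is read off from the discriminant in the Hitchin base, and in \cite{bar} Baraglia found the automorphisms and the isometries of the moduli space. All these results use the whole moduli space or the whole base. As for the cubic, it has been computed as a sum of residues in \cite{bal}, \cite{hhp}, \cite{bd}, \cite{bh}. These formulae express $F_b$ in terms of the spectral cover, and to our knowledge it was not known whether one can go back.

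If the ramification is simple, the formulae write $F_b$ as a sum of $N=2n(n-1)(g-1)$ cubes of linear forms in $r=(n^2-1)(g-1)-1$ variables. The standard uniqueness criterion for such a decomposition, due to Kruskal (\cite{kru}), requires $2N+2\leq 3r$. This fails for every $n\geq 3$, and in fact $N/r$ tends to $2$ as $n$ grows.

We use syzygies instead. The canonical bundle of $S$ splits as $L\otimes L^{n-1}$, where $L$ is the pullback of $K$. The quadrics of rank at most $4$ given by this splitting are apolar to $F_b$ and have a long strand of linear syzygies. On the other hand we prove a Clifford inequality for the subdivisors of the ramification divisor of any smooth spectral cover. By Green's linear syzygy theorem (\cite{gr}) it forces these quadrics to vanish on the ramification divisor of a second cover with the same cubic. No generality assumption on $b$ is needed.

We call the pair $(C,n)$ \emph{admissible} in each of the following cases:
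\begin{enumerate}
\item[(a)] $n\geq 6$ and $C$ is not hyperelliptic;
\item[(b)] $n=4,5$ and $\Cliff(C)\geq 2$;
\item[(c)] $n=2,3$ and $\Cliff(C)\geq 3$.
\end{enumerate}
Thus a general curve of genus $g\geq 7$ gives an admissible pair for every $n$. Here is our first result.

\begin{theorem}\label{main}
Let $(C,n)$ and $(C',n')$ be admissible, and take $b\in\Bs(C,n)$ and $b'\in\Bs(C',n')$. Assume that a linear isomorphism $B(C,n)\to B(C',n')$ carries $F_b$ to $F_{b'}$, or just $J_b$ to $J_{b'}$. Then $n=n'$, and there are an isomorphism $\sigma:C\to C'$ and $t\in\bC^*$ such that $\sigma^*b'=t\cdot b$.
\end{theorem}

The manifold $\Bs$ carries a special K\"ahler metric (\cite{fre}, \cite{bh}), whose curvature is computed by the cubic. This gives a Torelli theorem for germs of Riemannian manifolds. We denote by $\overline{C}$ the complex conjugate of a curve $C$.

\begin{theorem}\label{isometries}
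Let $(C,n)$ and $(C',n')$ be admissible, and let $\Phi$ be a Riemannian isometry from a non-empty connected open subset of $\Bs(C,n)$ onto an open subset of $\Bs(C',n')$. Then $n=n'$, and $\Phi$ is the composition of a map $b\mapsto t\cdot b$, where $t$ is a constant with $|t|=1$, and of the map induced by an isomorphism of $C$ with $C'$ or with $\overline{C'}$.
\end{theorem}

Some restriction on $(C,n)$ is necessary in Theorem \ref{main} (see Remark \ref{low}), but we do not claim that admissibility is the optimal one. Hyperelliptic curves and groups other than $SL_n$ are not treated here.

\section{The cubic}

In this section we collect the facts on spectral curves that we need (see \cite{bnr}) and we express the cubic in terms of the ramification divisor. Throughout the paper $(C,n)$ is admissible and $b\in\Bs$. In particular $g\geq 3$.

Let $\pi:S\to C$ be the spectral cover and set $L=\pi^*K$. Let $y\in H^0(L)$ be the tautological section, and write
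$$P=y^n+\sum_{j=2}^n b_jy^{n-j},\qquad P_y=\partial P/\partial y .$$
We have $\pi_*\cO_S=\bigoplus_{i=0}^{n-1}K^{-i}$. Hence $S$ is connected and, if $A$ is the canonical ring of $C$,
\begin{equation}\label{ring}
\bigoplus_{k\geq 0}H^0(S,L^k)=A[y]/(P).
\end{equation}
By Noether's theorem this ring is generated by
$$V:=H^0(L)=H^0(K)\oplus\bC y,\qquad \dim V=g+1.$$
So $L$ embeds $S$ in $\bP V^\vee$, with homogeneous ideal generated by $P$ and by the ideal $I_C$ of the canonical model of $C$. The ideal $I_C$ is always generated in degrees at most $4$, and by Petri's theorem it is generated by quadrics in cases (b) and (c) (see \cite[Ch.~III]{acgh}). In every case the ideal of $S$ is generated in degrees at most $n$.

Let $x$ be a local coordinate on $C$, and use $dx$ to trivialise $K$. By adjunction $K_S\cong L^n$, a section $\alpha$ of $L^n$ corresponding to the form $\omega_\alpha=\alpha\,dx/P_y$. The ramification divisor of $\pi$ is
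$$R=\operatorname{div}(P_y)\in|L^{n-1}|,\qquad \deg R=2n(n-1)(g-1).$$
We regard $R$ as a scheme, possibly non-reduced. The sum of the residues is a linear form $\Res$ on $H^0(K_S(R)|_R)$. We shall use Serre duality in the following form.

\begin{lemma}\label{duality}
For every line bundle $G$ on $S$, the form $\Res$ gives a perfect pairing between $H^0(G|_R)$ and $H^0(K_S(R)\otimes G^{-1}|_R)$. The images of $H^0(S,G)$ and of $H^0(S,K_S(R)\otimes G^{-1})$ are the annihilators of each other.
\end{lemma}

\begin{proof}
The first statement is local and clear. The image of $H^0(G)$ is the kernel of the coboundary $H^0(G|_R)\to H^1(G(-R))$, and the coboundary is the transpose of the restriction to $R$ of $H^0(K_S(R)\otimes G^{-1})$.
\end{proof}

Denote the images of $H^0(L^n)$ and $H^0(L^{n-1})$ under restriction to $R$ by
$$U=H^0(L^n)/P_yV,\qquad M=H^0(L^{n-1})/\bC P_y .$$
By Lemma \ref{duality} we have $M=U^\perp$, and \eqref{ring} gives
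\begin{equation}\label{m}
m:=\dim M=(n-1)^2(g-1)+1 .
\end{equation}
Since $K_S$ is very ample, $U$ embeds $R$ in $\bP U^\vee$. Since $V$ has no base points, $R$ is the scheme-theoretic intersection of the canonical model of $S$ with the linear subspace $\bP U^\vee$.

We identify $B=T_bB$ with a subspace of $H^0(L^n)$ by $(\alpha_j)\mapsto\sum\alpha_jy^{n-j}$. Then $H^0(L^n)=B\oplus P_yH^0(K)$. The Euler vector $\eps=(jb_j)$, which generates the action of $\bC^*$, becomes $nP-yP_y$, that is $-yP_y$ on $S$. Therefore
$$U=B/\bC\eps .$$

Up to a non-zero constant, which plays no role, the cubic is given by $F_b(\alpha,\beta,\gamma)=\langle\xi_\alpha,\omega_\beta\omega_\gamma\rangle$, where $\xi_\alpha\in H^1(T_S)$ is the Kodaira--Spencer class of $\alpha$. The next formula is due to Baraglia and Huang. We recall the argument to make clear that the ramification can be arbitrary.

\begin{theorem}[{\cite[Thm.~1.2 and \S 6]{bh}}]\label{formula}
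There is a nowhere vanishing section $u$ of $K_S^{-2}(R)|_R$ such that $F_b(\alpha,\beta,\gamma)=\Res(u\,\alpha\beta\gamma)$.
\end{theorem}

\begin{proof}
The normal vector field of the deformation $P+s\alpha=0$ is represented by $-(\alpha/P_y)\,\partial_y$ on $S\setminus R$. Near a point of $R$ we have $P_x\neq 0$, because $S$ is smooth. So there $y$ is a coordinate on $S$, and the normal field is represented by $-(\alpha/P_x)\,\partial_x$. The difference of the two representatives is the tangent field $-\omega_\alpha/(dx\,dy)$, and it is a \v Cech cocycle for $\pm\xi_\alpha$. Thus $F_b(\alpha,\beta,\gamma)$ is a fixed multiple of the sum of the residues of $\omega_\alpha\omega_\beta\omega_\gamma/(dx\,dy)$ at the points of $R$. Near these points $dx\,dy$ has divisor $R$, so $1/(dx\,dy)$ generates $K_S^{-2}(R)$.
\end{proof}

In particular $F_b$ descends to $U$, and $J_b$ is the preimage of a subspace $J\subset\Sym^2U$.

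\begin{corollary}\label{apolar}
\begin{enumerate}
\item A quadric $Q\in\Sym^2U$ belongs to $J$ if and only if $uQ|_R\in M$. In particular $J$ contains the quadrics through $R$.
\item If $\alpha\in B$ and $\alpha\cdot B\subset J_b$, then $\alpha\in\bC\eps$.
\item If $Z\subset R$ is a closed subscheme and $J$ contains all the quadrics through $Z$, then $Z=R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from $M=U^\perp$. For the other two parts, note that the restriction $\Sym^2U\to H^0(K_S^2|_R)$ is surjective, because the ring \eqref{ring} is generated in degree one and $H^1(K_S^2(-R))=H^1(K_S\otimes L)=0$.

In (2) we have $\Res(u\alpha Q)=0$ for all $Q\in\Sym^2U$, hence $\alpha|_R=0$. In (3) suppose that $Z\leq R-p$ for some point $p$. Choose $Q$ vanishing on $R-p$ but not on $R$, and $\alpha\in U$ with $\alpha(p)\neq0$. Then $u\alpha Q$ has just one pole, which is simple. So $\Res(u\alpha Q)\neq 0$ and $Q\notin J$, a contradiction.
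\end{proof}

\section{Clifford index}

We now show that a subdivisor of $R$ which moves has Clifford index at least that of $R$. The bound on the gaps between slopes used in the proof is the usual one for Higgs bundles (see \cite{nit}).

\begin{proposition}\label{clifford}
Let $D$ be a divisor on $S$ with $0\leq D\leq R$ and $h^0(D)\geq 2$. Then
$$h^0(D)+h^1(D)\leq m+g+2 .$$
\end{proposition}

\begin{proof}
Set $\cE=\pi_*\cO_S(D)$. Let $\mu_1\geq\dots\geq\mu_n$ be the slopes of the graded pieces of its Harder--Narasimhan filtration, each repeated as many times as the rank of the piece.

Multiplication by $y$ gives a map $\cE\to\cE\otimes K$. It preserves no proper non-zero subbundle, because the generic fibre of $\cE$ is the field $\bC(S)$, which is generated by $y$ over $\bC(C)$. So for each proper non-zero term $\cE_i$ of the filtration the induced map $\cE_i\to(\cE/\cE_i)\otimes K$ is not zero. This implies $\mu_{\min}(\cE_i)\leq\mu_{\max}(\cE/\cE_i)+2g-2$, and hence
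\begin{equation}\label{gaps}
\mu_i-\mu_{i+1}\leq 2g-2,\qquad i=1,\dots,n-1.
\end{equation}

As $D\leq R$, the trace of a local section of $\cE$ is regular. This gives a splitting $\cE=\cO_C\oplus\cE'$, and $h^0(\cE')=h^0(D)-1>0$. So $\cE'$ has a non-negative slope. The list of the $\mu_i$ consists of $0$ and of the slopes of $\cE'$, therefore $\mu_k=0$ for some $k\geq 2$.

Put $\phi(\mu)=\max\{|\mu-(g-1)|,\,g+1\}$. A semistable bundle $\cF$ of rank $\rho$ and slope $\mu$ satisfies
$$h^0(\cF)+h^1(\cF)\leq\rho\,\phi(\mu).$$
Indeed, if $\mu<0$ or $\mu>2g-2$, one of the two terms vanishes and we apply Riemann--Roch. If $0\leq\mu\leq 2g-2$, we apply Riemann--Roch together with Clifford's theorem for semistable bundles, $h^0(\cF)\leq\rho(\mu/2+1)$ (\cite[Thm.~2.1]{bgn}). Summing over the graded pieces, we get
$$h^0(D)+h^1(D)=h^0(\cE)+h^1(\cE)\leq\sum_{i=1}^n\phi(\mu_i).$$

By \eqref{gaps} we have $\phi(\mu_{k-1})=\phi(\mu_k)=g+1$. Since $3(g-1)\geq g+1$, \eqref{gaps} also gives
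\begin{align*}
\phi(\mu_{k-1-j})&\leq(2j+1)(g-1)\quad\text{for }1\leq j\leq k-2,\\
\phi(\mu_{k+j})&\leq(2j+1)(g-1)\quad\text{for }1\leq j\leq n-k.
\end{align*}
These are $n-2$ terms in all, so
$$\sum_{i=1}^n\phi(\mu_i)\leq 2(g+1)+(g-1)\sum_{j=1}^{n-2}(2j+1)=(n-1)^2(g-1)+g+3 .$$
By \eqref{m} this is $m+g+2$.
\end{proof}

Let us recall the linear syzygy theorem, which was conjectured by Eisenbud, Koh and Stillman.

\begin{theorem}[Green \cite{gr}, see also {\cite[Thm.~7.1]{eis}}]\label{lst}
Let $W$ be a finite-dimensional vector space and let $T=\bigoplus_{k\geq0}T_k$ be a finitely generated graded module over $\Sym W$. Assume that $p\geq\dim T_0$ and that the affine variety of rank one relations
$$\{w\otimes\tau\in W\otimes T_0 \ | \ w\tau=0\}$$
has dimension less than $p$. Then the Koszul differential $\Lambda^pW\otimes T_0\to\Lambda^{p-1}W\otimes T_1$ is injective.
\end{theorem}

\begin{corollary}\label{vanishing}
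For every $p\geq m$ the Koszul differential
$$\Lambda^pU\otimes M\longrightarrow\Lambda^{p-1}U\otimes H^0(K_S(R)|_R)$$
is injective.
\end{corollary}

\begin{proof}
Let $T$ be the $\Sym U$-submodule of $\bigoplus_{k\geq0}H^0(K_S^k(R)|_R)$ generated by $T_0=M$. Suppose that $\alpha\in U$ and $\tau\in M$ are non-zero and that $\alpha\tau=0$ on $R$. Then there is a divisor $0\leq D\leq R$ such that $\alpha$ vanishes on $D$ and $\tau$ vanishes on $R-D$.

The elements of $M$ vanishing on $R-D$ form a space of dimension $h^0(D)-1$, so $h^0(D)\geq2$. The elements of $U$ vanishing on $D$ form a space of dimension $h^0(K_S(-D))-\dim V=h^1(D)-g-1$. By Proposition \ref{clifford} the two dimensions add up to at most $m$. There are finitely many divisors $D$, so the variety of rank one relations has dimension at most $m-1$, and Theorem \ref{lst} applies.
\end{proof}

\section{Quadrics and syzygies}

\subsection{The Pfaffian quadrics}
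We use the syzygies constructed by Green and Lazarsfeld in \cite{gl}, written in terms of the rank two bundle $L\oplus L^{n-1}$ as in \cite{an}. Set $H=V\oplus H^0(L^{n-1})$ and define an alternating map $w:H\times H\to U$ by
$$w\big((l,s),(l',s')\big)=(ls'-l's)|_R .$$
For $h_0,h_1,\ldots\in H$ we write $w_{ij}=w(h_i,h_j)$ and
$$\Pf(h_0,h_1,h_2,h_3)=w_{01}\cdot w_{23}-w_{02}\cdot w_{13}+w_{03}\cdot w_{12}\in\Sym^2U .$$

\begin{lemma}\label{zero}
The subscheme of $\bP U^\vee$ defined by all the quadrics $\Pf(h_0,h_1,h_2,h_3)$ is $R$. In particular these quadrics belong to $J$.
\end{lemma}

\begin{proof}
They vanish on $R$ by the Pl\"ucker relation for four sections of a bundle of rank two. Taking two of the $h_i$ in each summand of $H$, we find among them all the quadrics
\begin{equation}\label{minors}
(ls)\cdot(l's')-(ls')\cdot(l's),\qquad l,l'\in V,\quad s,s'\in H^0(L^{n-1}).
\end{equation}
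Consider the linear subspaces
$$\bP U^\vee\subset\bP H^0(L^n)^\vee\subset\bP(\Sym^nV)^\vee .$$
The quadrics \eqref{minors} are the restrictions of the $2\times2$ minors of the multiplication $V\otimes\Sym^{n-1}V\to\Sym^nV$, and these minors define the $n$-th Veronese image of $\bP V^\vee$ as a scheme. Since the ideal of $S\subset\bP V^\vee$ is generated in degrees at most $n$, the scheme-theoretic intersection of the Veronese variety with $\bP H^0(L^n)^\vee$ is the canonical model of $S$. Its intersection with $\bP U^\vee$ is $R$. The last statement follows from Corollary \ref{apolar}(1).
\end{proof}

\subsection{The length of the syzygies}
The length of the syzygies that we can build is governed by the rank of $w(h_0,\cdot)$. To estimate it we fix a general section of $L$ and use the general position of its zeros, as is done for a family of quadrics of the form \eqref{minors} in \cite[\S4]{fp}.

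\begin{lemma}\label{length}
For general $h_0\in H$ we have $\dim w(h_0,H)\geq m+3$.
\end{lemma}

\begin{proof}
By semicontinuity it is enough to find one such $h_0=(l,s)$. The space $w(h_0,H)$ is the image of $lH^0(L^{n-1})+sV$ in $U$.

If $n=2$, then $m=g\geq7$ and $U=H^0(K^2)/\bC b_2$. Take $l,s\in H^0(K)$ without common zeros. Then $lH^0(K)+sH^0(K)$ has dimension $2g-1$, and its image in $U$ has dimension at least $2g-2\geq g+3$.

Assume $n\geq3$ and take $l\in V$ general. Its divisor $E$ consists of $2n(g-1)\geq g+3$ distinct points outside $R$. By the general position theorem (\cite[Ch.~III]{acgh}) any $g$ of them impose independent conditions on $V$. Choose disjoint subsets $E_1,E_2\subset E$ with $g$ and $3$ elements respectively, and a point $q\in E_1$. There are $l_1,l_2\in V$ whose sets of zeros in $E$ are exactly $E_1\setminus\{q\}$ and $\{q\}$. Set $s=l_1l_2^{n-2}$.

The space $P_yV$ surjects onto $H^0(L^n|_{E_1})$. The space $sV$ vanishes on $E_1$ and surjects onto $H^0(L^n|_{E_2})$, because $g\geq3$. Hence the restriction of $P_yV+sV$ to $E$ has dimension at least $g+3$. The space $lH^0(L^{n-1})$ has dimension $m+1$ and vanishes on $E$. Therefore
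$$\dim\big(lH^0(L^{n-1})+sV+P_yV\big)\geq m+g+4,$$
and the quotient by $P_yV$ has dimension at least $m+3$.
\end{proof}

Take $d=m+3$ and let $h_0,\dots,h_d\in H$ be general. By Lemma \ref{length} the elements $w_{01},\dots,w_{0d}$ are a basis of a subspace $W\subset U$. Let $e_1,\dots,e_d$ be the dual basis. Under the identifications $\Lambda^{d-k}W\cong\Lambda^kW^\vee$, the Koszul differential of $\Lambda^\bullet W\otimes\Sym U$ is, up to sign, the product with $\theta=\sum_i e_i\otimes w_{0i}$. Consider
\begin{equation}\label{cycle}
\begin{split}
\kappa&=\theta\wedge\sum_{1\leq j<k\leq d}(e_j\wedge e_k)\otimes w_{jk}\\
&=\sum_{1\leq i<j<k\leq d}(e_i\wedge e_j\wedge e_k)\otimes\Pf(h_0,h_i,h_j,h_k).
\end{split}
\end{equation}
By Lemma \ref{zero} it lies in $\Lambda^mW\otimes J\subset\Lambda^mU\otimes J$. Since $\theta\wedge\theta=0$, its Koszul differential in $\Lambda^{m-1}U\otimes\Sym^3U$ is zero.

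\subsection{Comparison of two covers}
Let $(C',n')$ be a second admissible pair and let $b'\in\Bs(C',n')$. We mark with a prime all the objects attached to $b'$. The next statement is in the spirit of the syzygetic versions of Castelnuovo's lemma (see \cite{ep1}).

\begin{proposition}\label{same}
Assume that a linear isomorphism $B\to B'$ carries $J_b$ to $J_{b'}$. Then it induces an isomorphism $U\cong U'$ which identifies the subschemes $R\subset\bP U^\vee$ and $R'\subset\bP U'^\vee$. Moreover $n=n'$ and $g=g'$.
\end{proposition}

\begin{proof}
By Corollary \ref{apolar}(2) the isomorphism carries $\bC\eps$ to $\bC\eps'$. So we may identify $U$ with $U'$ and $J$ with $J'$. By symmetry we may assume $n\geq n'$. Since $\dim B=(n^2-1)(g-1)$, formula \eqref{m} reads
$$m=1+\frac{n-1}{n+1}\dim B,$$
hence $m\geq m'$.

By Corollary \ref{apolar}(1) the map $Q\mapsto u'Q|_{R'}$ sends $J$ to $M'$. It commutes with multiplication by elements of $U$. So it sends the cycle $\kappa$ of \eqref{cycle} to an element of the kernel of
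$$\Lambda^mU\otimes M'\longrightarrow\Lambda^{m-1}U\otimes H^0(K_{S'}(R')|_{R'}).$$
This kernel is zero by Corollary \ref{vanishing} applied to $S'$. As $u'$ vanishes nowhere, all the quadrics appearing in \eqref{cycle} vanish on $R'$. Thus $\Pf(h_0,h_1,h_2,h_3)$ vanishes on $R'$ for general $h_0,\dots,h_3$, and then for all of them. Lemma \ref{zero} gives $R'\subset R$ as schemes.

The quadrics through $R'$ belong to $J'=J$, so $R'=R$ by Corollary \ref{apolar}(3). Finally $\deg R/\dim B=2n/(n+1)$, so $n=n'$, and then $g=g'$.
\end{proof}

\section{The Torelli theorem}

It remains to recover the cover from the finite scheme $R\subset\bP U^\vee$. We do it by comparing $R$ with its Gale transform (see \cite{ep2}), which is given by $M$.

The embedding determines the line bundle $\cO_R(1)=L^n|_R$ and the subspace $U$ of $\Gamma=H^0(\cO_R(1))$. Hence it determines the $H^0(\cO_R)$-module $\Gamma^\vee$, the dual vector space of $\Gamma$, and the subspace $U^\perp\subset\Gamma^\vee$. By Lemma \ref{duality} these are $H^0(L^{n-1}|_R)$ and $M$. It also determines the module of $H^0(\cO_R)$-linear maps $\Gamma^\vee\to\Gamma$, which is $H^0(L|_R)$, and the subspace
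$$\overline V=\{\lambda\in H^0(L|_R) \ | \ \lambda M\subset U\}.$$
Finally it determines the homogeneous ideal
$$\fa=\ker\Big(\Sym\overline V\to\bigoplus_{k\geq0}H^0(L^k|_R)\Big).$$

\begin{lemma}\label{conductor}
If $n\geq3$, then $\overline V=V$ and $\fa=(I_C,P,P_y)$. If $n=2$, then $\overline V=H^0(K)$ and $\fa=(I_C,b_2)$.
\end{lemma}

\begin{proof}
Since $U=M^\perp$, the space $\overline V$ is the annihilator of the span of the products of two elements of $M$. The ring \eqref{ring} is generated in degree one, so this span is the image of $H^0(L^{2n-2})=H^0(K_S(R)\otimes L^{-1})$. By Lemma \ref{duality}, $\overline V$ is the image of $V$. Now a section of $L^k$ vanishes on $R$ if and only if it is divisible by $P_y$. This proves the statement, since $P_y$ has degree at least $2$ for $n\geq 3$, while $P_y=2y$ for $n=2$.
\end{proof}

Let $X\subset\bP\overline V^\vee$ be the variety defined by $I_C$. It is the canonical curve if $n=2$, and the cone over the canonical curve if $n\geq3$.

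\begin{lemma}\label{cone}
The variety $X$ is determined by $n$ and $\fa$.
\end{lemma}

\begin{proof}
In case (a) we have $\deg P_y\geq5$, so $X$ is the zero locus of the quartics in $\fa$. In case (b) we have $\deg P_y\geq3$, so $X$ is the zero locus of the quadrics in $\fa$.

In case (c) we have $\fa_2=I_2\oplus\bC q$, where $I_2$ is the space of quadrics in $I_C$ and $q$ is a lift of $b_2$ if $n=2$, and of $P_y$ if $n=3$. We claim that $I_2$ is the smallest subspace $I\subset\fa_2$ such that $\overline V\otimes I$ contains the kernel of $\overline V\otimes\fa_2\to\fa_3$.

A linear syzygy cannot involve $q$, because the ideal of $X$ is prime and contains neither $q$ nor a non-zero linear form. Suppose that all the linear syzygies involve only the quadrics of a hyperplane $I\subset I_2$. When $\Cliff(C)\geq3$, the syzygies among the quadrics of a canonical curve are generated by the linear ones, by the theorem of Voisin and Schreyer (\cite{voi}, \cite{sch}). So all the syzygies involve only $I$. This is false for the Koszul syzygy between a quadric in $I_2\setminus I$ and a non-zero quadric in $I$. The claim follows, and $X$ is the zero locus of $I_2$.
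\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{same} we have $n=n'$, and there is a linear isomorphism $\psi:\overline V{}'\to\overline V$ which carries $\fa'$ to $\fa$. By Lemma \ref{cone} it identifies $X$ with $X'$. If $n\geq3$, the vertex is the only singular point of $X$, and $H^0(K)$ is the space of linear forms vanishing there. So for every $n$ the map $\psi$ sends $H^0(K_{C'})$ to $H^0(K)$ and gives a projective equivalence of the canonical curves. After multiplying $\psi$ by a constant, its restriction to $H^0(K_{C'})$ is $\sigma^*$ for an isomorphism $\sigma:C\to C'$. We use $\sigma$ to identify the two curves.

If $n=2$, Lemma \ref{conductor} shows that $b_2$ and $b_2'$ generate the same ideal of $A$. Hence they are proportional and we are done.

Assume $n\geq3$ and write $\psi(y')=ty+\eta$, with $t\in\bC^*$ and $\eta\in H^0(K)$. The monic polynomial $\widetilde P(y)=t^{-n}P'(ty+\eta)$ satisfies
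$$(\widetilde P,\widetilde P_y)=(P,P_y)\subset A[y].$$
In degree $n-1$ these ideals are spanned by $\widetilde P_y$ and by $P_y$, and both polynomials have leading term $ny^{n-1}$. So $\widetilde P_y=P_y$. It follows that $\eta=0$, so that $\widetilde P$ is the polynomial attached to $t^{-1}\cdot b'$, and that $a=\widetilde P-P$ belongs to $H^0(K^n)$.

Write $a=c_1P+(c_2y+\eta_1)P_y$ with $c_1,c_2\in\bC$ and $\eta_1\in H^0(K)$. The coefficients of $y^n$ and $y^{n-1}$ give $c_1=-nc_2$ and $\eta_1=0$. Thus
$$a=-c_2\sum_{j=2}^n jb_jy^{n-j}.$$
If $c_2=0$, then $t^{-1}\cdot b'=b$. Otherwise $b_2=\dots=b_{n-1}=0$ and $\widetilde P=y^n+(1-nc_2)b_n$. Here $1-nc_2\neq0$, because $b'\neq0$. So again $b'$ lies in the $\bC^*$-orbit of $b$.
\end{proof}

\begin{remark}\label{low}
Theorem \ref{main} fails for $n=g=2$. In that case $B/\bC\eps$ has dimension $2$, and there are only finitely many binary cubics up to linear equivalence.
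\end{remark}

\section{The special K\"ahler metric}

The special K\"ahler metric on $\Bs$ is given by $\|\alpha\|^2=\frac i2\int_S\omega_\alpha\wedge\overline{\omega_\alpha}$. The maps $b\mapsto t\cdot b$ with $|t|=1$ and the isomorphisms of curves give holomorphic isometries. Complex conjugation gives an antiholomorphic isometry $\Bs(C,n)\to\Bs(\overline C,n)$.

We recall the local description of the metric (\cite{fre}, \cite{bh}). Half of the Prym periods of $y\,dx$ form a system of holomorphic coordinates $z^i$, in which
$$g_{i\bar j}=\operatorname{Im}\tau_{ij},\qquad F_{ijk}=\frac{\partial\tau_{ij}}{\partial z^k},\qquad\eps=\sum_i z^i\frac{\partial}{\partial z^i}.$$
Here $\tau$ is the period matrix, which is constant along the $\bC^*$-orbits. In particular
\begin{equation}\label{norm}
\|\eps\|_{t\cdot b}=|t|\,\|\eps\|_b .
\end{equation}
Since $\tau$ is holomorphic, the Christoffel symbols and the curvature tensor are
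\begin{equation}\label{curvature}
\Gamma_{ik}^p=\frac{1}{2\sqrt{-1}}\sum_q g^{p\bar q}F_{ikq},\qquad
\mathrm{Rm}_{i\bar jk\bar l}=\frac14\sum_{p,q}g^{p\bar q}F_{ikq}\overline{F_{jlp}} .
\end{equation}
We identify the real tangent bundle with the holomorphic one and denote by $\nabla$ the Levi-Civita connection. As $F(\eps,\cdot,\cdot)=0$, the first formula gives
\begin{equation}\label{euler}
\nabla_v\eps=v\quad\text{for every tangent vector }v.
\end{equation}
The second formula shows that the curvature at $b$ is a semidefinite Hermitian form on $\Sym^2B$ with kernel $J_b$. By Corollary \ref{apolar}(2), a tangent vector which is killed by all the curvature operators belongs to $\bC\eps$.

\begin{lemma}\label{holomorphic}
On a connected open subset of $\Bs$, the only parallel almost complex structures are the given one and its opposite.
\end{lemma}

\begin{proof}
Let $I$ be a parallel endomorphism of the real tangent bundle with $I^2=-1$. By \eqref{euler} we have $\nabla(I\eps)=I$, which is parallel. So $I\eps$ is killed by the curvature operators, and $I\eps=f\eps$ for a smooth complex function $f$. Differentiating, we get
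$$Iv=fv+df(v)\,\eps\quad\text{for all }v.$$
At each point there is $v\neq0$ with $df(v)=df(iv)=0$, because $\dim_\bC B>2$. For such a vector $-v=I^2v=f^2v$. Hence $f$ is the constant $\pm i$, and $I=\pm i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isometries}]
Let $\Omega$ be the domain of $\Phi$. By Lemma \ref{holomorphic}, $\Phi$ is holomorphic or antiholomorphic. Replacing $C'$ by $\overline{C'}$ if necessary, we may assume that it is holomorphic. Then $d\Phi_b$ is complex linear and preserves the curvature, so it carries $J_b$ to $J_{\Phi(b)}$.

By Theorem \ref{main} we have $n=n'$, and for each $b\in\Omega$ there is an isomorphism $\sigma:C\to C'$ such that $\sigma^*\Phi(b)$ and $b$ have the same image in the weighted projective space $(B\setminus\{0\})/\bC^*$. For a fixed $\sigma$ this is a closed analytic condition on $b$. There are finitely many isomorphisms $\sigma$, so one of them works on all of $\Omega$. We use it to identify $C$ with $C'$. On a smaller connected open set we can then write $\Phi(b)=t(b)\cdot b$, with $t$ holomorphic.

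Since $\Phi$ preserves the orbits, the pullback of the vector field $\eps$ is $f\eps$ for some function $f$. Since $\Phi$ is an isometry, $f\eps$ also satisfies \eqref{euler}, that is $fv+df(v)\,\eps=v$ for all $v$. Taking $v\notin\bC\eps$ we find $f=1$. Thus $\|\eps\|_{\Phi(b)}=\|\eps\|_b$, and $|t(b)|=1$ by \eqref{norm}. So $t$ is constant, and by analytic continuation $\Phi(b)=t\cdot b$ on all of $\Omega$.
\end{proof}

\end{document}
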